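\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\bU}{\mathbb U}
\newcommand{\bV}{\mathbb V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\tr}{tr}

\title{On the complexity of rare-event simulation for exponential integrals of Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of computing $P(\int_T e^{f(t)+\mu(t)}\,dt>b)$ with relative error $\eps$, and of sampling the Gaussian field $f$ given this event, without assuming differentiability or stationarity. For a sum of $N$ lognormal variables with an arbitrary covariance matrix, above an explicit level, both tasks take time $N^{O(\log\log N)}$ times a polynomial in $1/\eps$ and the logarithm of the probability. Under the randomized exponential time hypothesis, the order $\log\log N$ of the exponent is optimal. When the correlation metric has bounded doubling dimension, the running time is polynomial. This gives a fully polynomial randomized approximation scheme, and a polynomial-time conditional sampler in total variation, for fractional Brownian motion, Mat\'ern fields and the other standard nondifferentiable fields. Over the whole H\"older class, the optimal cost is $(\log b)^{\Theta(\log\log\log b)}$ under the same hypothesis.
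\end{abstract}

\section{Introduction}

Let $\{f(t):t\in T\}$ be a centered Gaussian random field on a compact set $T\subset\R^d$, and let $\mu$ be a deterministic function. Put
\begin{equation}
\cI(T)=\int_T e^{f(t)+\mu(t)}\,dt,\qquad v(b)=P(\cI(T)>b),\qquad P_b^*=P(f\in\cdot\mid \cI(T)>b).
\end{equation}
The discrete counterpart is a sum of correlated lognormal variables,
\begin{equation}\label{eq:sum}
\cI_N=\sum_{i=1}^N w_ie^{X_i},\qquad v_N(b)=P(\cI_N>b),
\end{equation}
where $X$ is a centered Gaussian vector, $w_i>0$ and $\sum_iw_i=1$.

We want to compute these tails with relative error $\eps$ and to draw from the corresponding conditional laws. Direct simulation needs about $1/v(b)=\exp\{\Theta(\log^2b)\}$ samples. An algorithm whose cost is polynomial in $\log(1/v(b))$ and $1/\eps$ is called a fully polynomial randomized approximation scheme (FPRAS). This paper determines how close one can come to such a scheme when the covariance is arbitrary, and constructs one for the usual rough fields.

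\subsection{The literature}

Sharp approximations of $v(b)$ for smooth homogeneous fields are due to Liu \cite{Liu12} and Liu and Xu \cite{LX12}. Our starting point is \cite{LX14}. For twice differentiable homogeneous fields, Liu and Xu approximate $P_b^*$ there in total variation and obtain an FPRAS. Their change of measure acts on the field and its first two derivatives at one random point, and they ask for parallel results without differentiability. For H\"older fields, the same authors constructed logarithmically efficient estimators \cite{LX14b}. That property bounds the cost by $v(b)^{-o(1)}=\exp\{o(\log^2b)\}$. For the supremum of a H\"older field, by contrast, an FPRAS is known \cite{ABL}; see also \cite{LiLiu}.

For finite sums, tail asymptotics and efficient estimators appear in \cite{AR,ABJR,KH,GT,BSM}. These guarantees concern the limit $b\to\infty$ with $N$ and the covariance fixed, where a single summand causes the event. They do not control the cost when many strongly correlated terms act together, as they do in a discretized field. Botev, Salomone and Mackinlay \cite{BSM} document how badly asymptotically efficient estimators can behave under positive correlation. General-purpose samplers built on the most likely point of a Gaussian rare event have recently been analyzed in \cite{LRSS}, in fixed dimension and for a unique nondegenerate such point. In our problem the most likely points may be numerous and degenerate, and locating them is part of the difficulty.

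\subsection{Contributions}

We prove three results.
\begin{enumerate}
\item For an arbitrary covariance matrix, estimation and conditional sampling for \eqref{eq:sum} cost $\kappa^{O(\kappa)}$ times a polynomial, where $\kappa\le\log_2N$ is the doubling dimension of the correlation metric (Theorem \ref{thm:sum}). With equal weights this holds for $b\ge N^a$, for any fixed $a>0$, and the cost is quasi-polynomial for all $b\ge e$.
\item There is an FPRAS, and a polynomial-time sampler of $P_b^*$, for every H\"older field whose correlation metric is doubling. For all other H\"older fields the cost is almost polynomial (Theorem \ref{thm:field}). This answers the computational part of the question in \cite{LX14}.
\item Under the randomized exponential time hypothesis, the exponents in the almost polynomial bounds have the optimal order (Theorem \ref{thm:lower}). In particular, no single FPRAS covers the H\"older class, so the exponential integral is harder than the supremum.
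\end{enumerate}

The algorithm has two stages. A reinforced urn, which moves toward the average of the vectors it has drawn, first produces a short list of directions that locates nearly all of the rare event. Near each direction, the boundary of the event is appreciably curved in only $O(\kappa)$ dimensions. We sample those dimensions by a recursion based on integration by parts, which needs no nondegeneracy, and treat the others by a Gaussian shift.

Several ingredients have precedents. Approximating a mean by a short empirical average is Maurey's method \cite{Pisier}, and Eldan \cite{Eldan} approximates measures with few gradient directions by mixtures of tilts. Sampling a union through a mixture follows \cite{KLM}, and we measure the error of importance sampling in $L^1$ as in \cite{CD}. Separate treatment of a few large eigenvalues is used for Ising models in \cite{KLR}. Lee et al.\ \cite{KDE} combine dimension reduction with polynomial approximation for the related problem of maximizing a Gaussian mixture. Our recursion is an elementary relative of Griffiths--Dwork reduction \cite{BLS}. The grouping of variables in the lower bound is in the style of \cite{LMS}.

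Section \ref{sec:app} describes two applications and Section \ref{sec:main} states the results. The proofs occupy Sections \ref{sec:p1}--\ref{sec:p3}, and two supporting lemmas are proved in the Appendix.

\section{Applications}\label{sec:app}

\subsection{Spatial point processes}
In a log-Gaussian Cox process \cite{MSW}, $\cI(T)$ is the expected number of points given the latent field. Common models use an exponential or Mat\'ern covariance, for which the field need not be differentiable. Theorem \ref{thm:field} computes the probability of an exceptionally large total intensity in polynomial time. It also simulates the intensity surface given that event. The covariate effect $\mu$ may be any H\"older function, with any set of maximizers.

\subsection{Financial applications}
The sum \eqref{eq:sum} is the normalized value of a long portfolio of lognormal assets. Theorem \ref{thm:sum} gives a guarantee for its upper tail that is uniform over all covariance matrices. The conditional sampler also handles the stress test posed in \cite{LX14}, since it yields the law of any second portfolio given an extreme value of the first. In rough volatility models \cite{GJR}, the log-variance is driven by fractional Brownian motion with a small Hurst index. The realized variance is then an integral covered by Theorem \ref{thm:field}.

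\section{Main results}\label{sec:main}

\subsection{Problem setting and notation}

Consider \eqref{eq:sum} with $N\ge2$. Let $\sigma_i$ be the standard deviation of $X_i$ and let $\sigma=\max_i\sigma_i>0$. Write $X_i=\sigma_i\ip{u_i}{g}$, where the $u_i\in\R^N$ are unit vectors and $g$ has the standard Gaussian law $\gamma$. Define
\[
F(y)=\log\sum_iw_ie^{\sigma_i\ip{u_i}{y}},\qquad \ell=\log b,\qquad \cE=\{F>\ell\},\qquad R=\operatorname{dist}(0,\cE).
\]
The function $F$ is convex and $F(0)=0$. We assume $\ell\ge1$. Clearly $\sigma R\ge\ell$.

A metric space has \emph{doubling dimension} at most $\kappa$ if, for every $a>0$, each subset of diameter at most $a$ is a union of at most $2^\kappa$ sets of diameter at most $a/2$. Our algorithm is given two numbers $\chi\ge2$ and $\kappa\ge1$ such that
\begin{equation}\label{eq:par}
\sigma R\le\chi\ell,\qquad \{u_i:\sigma_i\ge\sigma/(2\chi)\}\ \text{has doubling dimension at most }\kappa.
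\end{equation}
Such numbers can always be read off from the data. Let $w_*$ be the largest weight among the indices with $\sigma_i\ge\sigma/2$. Keeping only that term of $F$ shows that one may take
\begin{equation}\label{eq:default}
\chi=2+2\,\frac{\log(1/w_*)}{\log b},\qquad \kappa=\log_2N .
\end{equation}

For fields, we fix $\alpha\in(0,1]$ and $K\ge1$ and use the following conditions, in which $\|\cdot\|_2$ is the norm of $L^2(P)$.
\begin{itemize}
\item[(C1)] $T\subset[0,1]^d$ is compact, and $\mes\{t'\in T:|t'-t|\le a\}\ge a^d/K$ for $t\in T$ and $0<a\le1$.
\item[(C2)] $f$ is continuous and $\|f(t)-f(t')\|_2+|\mu(t)-\mu(t')|\le K|t-t'|^\alpha$. Also $|\mu|\le K$, and $\sigma_T=\max_t\|f(t)\|_2$ lies in $[1/K,K]$.
\item[(C3)] The set $\{f(t)/\|f(t)\|_2:\|f(t)\|_2\ge\sigma_T/5\}\subset L^2(P)$ has doubling dimension at most $\kappa$.
\end{itemize}
Condition (C3) holds if, on the indicated set of $t$ and near the diagonal, $1-\operatorname{Corr}(f(t),f(t'))$ is comparable to $\sum_j|t_j-t_j'|^{\alpha_j}$ with $\alpha_j\in(0,2]$. The powers may be replaced by regularly varying functions of positive index. This includes the fields of \cite{LX14}, Mat\'ern fields of every smoothness, and fractional Brownian motions and sheets.

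An \emph{operation} is an arithmetic step, a comparison, an evaluation of an elementary function, or a uniform or normal draw. For a field we may also evaluate $\mu$ and the covariance, and obtain the volume of, and a point in, the intersection of $T$ with a lattice cube. Finite precision is discussed in Remark \ref{rem:bits}. We write $\Phi$ for the standard normal distribution function and $\bar\Phi=1-\Phi$.

\subsection{Sums of lognormal variables}

\begin{theorem}\label{thm:sum}
There are an absolute constant $c$ and a randomized algorithm with the following property. Let $b\ge e$ and $0<\eps<1$, assume \eqref{eq:par}, and put $s=N+\ell/\sigma+1/\eps+5$. In at most
\[
(\kappa^\kappa s)^{\chi^c}
\]
operations, the algorithm returns a number $Z$ and a vector $\hat X\in\R^N$ such that
\[
EZ=v_N(b),\qquad E\Bigl|\frac{Z}{v_N(b)}-1\Bigr|\le\eps,\qquad
\sup_B\bigl|P(\hat X\in B)-P(X\in B\mid\cI_N>b)\bigr|\le\eps .
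\]
\end{theorem}

By Markov's inequality, the median of $O(\log(1/\delta))$ independent copies of $Z$ has relative error at most $4\eps$ with probability at least $1-\delta$. Also $v_N(b)\le N\bar\Phi(\ell/\sigma)$, so that $(\ell/\sigma)^2\le2\log(N/v_N(b))$. The choice \eqref{eq:default} therefore gives the following.

\begin{corollary}\label{cor}
Fix $a>0$ and let the covariance matrix be arbitrary. If $b\ge\max(e,w_*^{-a})$, the cost is
\[
N^{O(\log\log N)}\bigl(\eps^{-1}\log(2/v_N(b))\bigr)^{O(1)} .
\]
If $w_*\ge N^{-a}$, the cost is $s^{(\log N)^{O(1)}}$ for every $b\ge e$. The implied constants depend only on $a$.
\end{corollary}

\subsection{Efficient rare-event simulation for $\cI(T)$}

\begin{theorem}\label{thm:field}
Assume \textup{(C1)} and \textup{(C2)}. Let $b\ge b_0(d,\alpha,K)$, $0<\eps<1$ and $x=\eps^{-1}\log b$. There is an algorithm that returns a number $Z$ with $E|Z/v(b)-1|\le\eps$, together with random values of the field on a finite grid. When these values are extended to $T$ by the original conditional law of $f$ given the grid, the resulting law on $C(T)$ is within $\eps$ of $P_b^*$ in total variation.
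\begin{itemize}
\item[(a)] The cost is at most $x^{C'\log\log x}$, where $C'=C'(d,\alpha,K)$.
\item[(b)] Under \textup{(C3)} the cost is at most $C'x^{cd/\alpha}$, where $C'=C'(d,\alpha,K,\kappa)$ and $c$ is absolute. Thus the algorithm is an FPRAS.
\end{itemize}
\end{theorem}

\subsection{A matching lower bound}

The randomized exponential time hypothesis (rETH; see \cite{IP}) asserts that, for some $c>0$, no bounded-error randomized algorithm decides 3-SAT on $m$ variables in time $O(2^{cm})$. In the next theorem time is counted in bit operations, and real data are supplied to any requested precision.

\begin{theorem}\label{thm:lower}
Assume rETH. No randomized algorithm does either of the following with probability at least $2/3$.
\begin{itemize}
\item[(a)] Approximate $v_N(b)$ within a factor of two in time $(N\log b)^{o(\log\log N)}$, for all instances with unit variances, weights in $[1/(2N),2/N]$ and $b\ge N^2$.
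\item[(b)] Approximate $v(b)$ within a factor of two in time $(\log b)^{o(\log\log\log b)}$, for all stationary unit-variance processes $f$ on $[0,1]$ and functions $\mu$ satisfying \textup{(C2)} with $\alpha=K=1$.
\end{itemize}
The same holds with the factor two replaced by $\exp(\frac14\sqrt{\log b})$.
\end{theorem}

\begin{remark}
In (a) one may take $\chi=2$ and $\kappa=\log_2N$. So the factor $\kappa^{O(\kappa)}$ in Theorem \ref{thm:sum} cannot be improved to $\kappa^{o(\kappa)}$. In (b) the covariance and the mean are part of the input, as in Theorem \ref{thm:field}; nothing is claimed about one fixed pair $(f,\mu)$. We have not tried to make the absolute constants in the exponents small.
\end{remark}

\section{Proof of Theorem \ref{thm:sum}}\label{sec:p1}

\subsection{Preliminary calculations}

Write
\[
p=v_N(b),\qquad P^*=\gamma(\cdot\mid\cE),\qquad L=\log s\ge2,\qquad\Lambda=L+\kappa\log L .
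\]
We may assume $\kappa\le\log_2N\le2L$. In this section $C$ denotes a number between $1$ and an absolute power of $\chi$, which may change from line to line. Since $(L/\kappa)^\kappa\le e^L$, we have $e^\Lambda\le\kappa^\kappa s^2$. It therefore suffices to use $e^{C\Lambda}$ operations.

A supporting hyperplane of $\{F\le\ell\}$ at a boundary point of norm $R$ shows that $p\ge\bar\Phi(R)$. The standard normal hazard rate at $a$ lies between $a$ and $a_++1$. Since $\ell/\sigma\le R\le\chi s-1$, the grid
\begin{equation}\label{eq:grid}
\{\ell/\sigma+j/(\chi s):\ 0\le j\le(\chi s)^2\}
\end{equation}
contains a point $r\in[R-1/(\chi s),R]$, and this point satisfies
\begin{equation}\label{eq:r}
F(y)\le\ell\ \text{ for }|y|\le r,\qquad \bar\Phi(r)\le3p,\qquad \ell\le A:=\sigma r\le\chi\ell .
\end{equation}
Until Part 3 we suppose that $r$ is known and that $r\ge1$. Put $n=r/\sigma=r^2/A\le(\chi s)^2$.

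For a unit vector $u$, let $\pi_i(u)=w_i\exp(\sigma_ir\ip{u_i}{u}-\ell)$. By \eqref{eq:r} and Lemma \ref{lem:subg},
\begin{equation}\label{eq:subg}
\sum_i\pi_i(u)\le1,\qquad \sum_i\pi_i(u)\,e^{\ell|u_i-u|^2/32}\le e^{3\kappa}.
\end{equation}
The doubling dimension enters the proof only through \eqref{eq:subg}.

Parts 1 and 2 prove the next proposition, and Part 3 deduces the theorem from it.

\begin{proposition}\label{prop:Q}
In $e^{C\Lambda}$ operations one can generate a random family of at most $e^{C\Lambda}$ probability measures $Q_u$, $u\in\cU$. Each can be sampled, and its density evaluated, in $e^{C\Lambda}$ operations. There are sets $\cC_u$ such that
\begin{equation}\label{eq:Q}
E\,P^*\Bigl(g\notin\bigcup_{u\in\cU}\cC_u\Bigr)\le2\eps,\qquad
\int_{\cE\cap\cC_u}\frac{d\gamma}{dQ_u}\,d\gamma\le e^{C\Lambda}p^2\quad(u\in\cU).
\end{equation}
\end{proposition}

\subsection{Part 1: Covering the event by half-spaces}

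\begin{proposition}\label{prop:urn}
Let $1\le k\le\max(1,n)$ and $\Lambda_k=L+\kappa\log k$. There is $\Gamma=C\Lambda_k\ge2L$, with $C$ independent of $k$, such that $e^\Gamma$ operations suffice to generate a random list $\cU$ of at most $e^\Gamma$ unit vectors with
\[
E\,P^*\Bigl(\max_{u\in\cU}\ip ug<r-\frac{\Gamma}{k\sigma}\Bigr)\le\eps .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: small $k$.} The list always contains $u_1,\dots,u_N$. For $g\in\cE$, the number $a=\max_i\ip{u_i}{g}$ is positive. By \eqref{eq:r}, $w_ie^{\sigma_ir}\le e^\ell$ for each $i$. If $a\le r$, Jensen's inequality therefore gives
\[
\ell<F(g)\le\frac ar\log\sum_iw_ie^{\sigma_ir}\le\frac ar(\ell+\log N).
\]
Hence
\begin{equation}\label{eq:trivial}
\max_i\ip{u_i}{g}\ge\max(0,\ r-\chi L/\sigma)\qquad(g\in\cE).
\end{equation}
This proves the proposition for $k\le C$. We may thus assume that $k\le n$ and that $k$ exceeds any prescribed $C$.

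\emph{Step 2: the urn.} For $y\in\R^N$ define probability vectors
\[
\rho_i(y)=w_ie^{\sigma_i\ip{u_i}{y}-F(y)},\qquad
\lambda_i(y)=\frac{\sigma_i\rho_i(y)}{\sum_j\sigma_j\rho_j(y)} .
\]
Draw $I_1$ uniformly from $\{1,\dots,N\}$. Given $I_1,\dots,I_j$, put
\[
m_j=\frac{u_{I_1}+\dots+u_{I_j}}j,\qquad U_j=\frac{m_j}{|m_j|},
\]
with $U_j=u_1$ if $m_j=0$, and draw $I_{j+1}$ from $\lambda(rU_j)$. Stop after $J\le k$ draws, where $J$ is chosen below, and output $U_J$. Let $\bU$ be the law of $(I_1,\dots,I_J)$.

Fix $g\in\cE$. We compare $\bU$ with $\bV=\lambda^{\otimes J}$, where $\lambda=\lambda(g)$. Put $\rho=\rho(g)$, $\bar\sigma=\sum_i\sigma_i\rho_i$ and $m=\sum_i\lambda_iu_i$, so that $\nabla F(g)=\bar\sigma m$. Convexity gives $\bar\sigma\ip mg\ge F(g)>\ell$. With
\[
u^*=m/|m|,\qquad \delta=\sigma(\ip mg-r|m|),
\]
this reads
\begin{equation}\label{eq:grad}
\ell<(\bar\sigma/\sigma)(A|m|+\delta).
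\end{equation}
For every unit vector $u$,
\begin{equation}\label{eq:kl}
0\le\sum_i\rho_i\log\frac{\rho_i}{\pi_i(u)}=\bar\sigma\ip m{g-ru}-F(g)+\ell
\le\frac{\bar\sigma}{\sigma}\Bigl(\delta+\frac{A|m|}2|u-u^*|^2\Bigr).
\end{equation}
In particular $\delta\ge0$.

Let $D$ denote relative entropy. If $\rho'=\rho(ru)$, the inequality $\log a\le a-1$ gives
\[
\bar\sigma D(\lambda\|\lambda(ru))\le\sum_i\sigma_i\Bigl(\rho_i\log\frac{\rho_i}{\rho_i'}-\rho_i+\rho_i'\Bigr)\le\sigma D(\rho\|\rho'),
\]
because each bracket is nonnegative. Since $\rho_i'\ge\pi_i(u)$, \eqref{eq:kl} yields
\begin{equation}\label{eq:step}
D(\lambda\|\lambda(ru))\le\delta+\tfrac12A|m|\,|u-u^*|^2 .
\end{equation}

\emph{Step 3: two estimates under $\bV$.} We have $E_\bV|m_j-m|^2=V/j$, where $V=1-|m|^2$.

Suppose first that $\delta\le\ell/2$. By \eqref{eq:grad}, both $\bar\sigma/\sigma$ and $|m|$ are at least $1/(2\chi)$. Apply the entropy inequality
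\[
\sum_i\rho_ia_i\le\sum_i\rho_i\log(\rho_i/\pi_i)+\log\sum_i\pi_ie^{a_i}
\]
with $\pi=\pi(u^*)$ and $a_i=\ell|u_i-u^*|^2/32$. By \eqref{eq:subg} and \eqref{eq:kl},
\[
AV\le A\sum_i\lambda_i|u_i-u^*|^2\le2\chi^2\ell\sum_i\rho_i|u_i-u^*|^2\le C(\kappa+\delta).
\]
Also $|U_j-u^*|\le2|m_j-m|/|m|$ and $E_\bV|m_J|\le(|m|^2+V/J)^{1/2}$. Therefore
\[
A|m|\,E_\bV|U_j-u^*|^2\le\frac{C(\kappa+\delta)}j,\qquad
A(E_\bV|m_J|-|m|)\le\frac{C(\kappa+\delta)}J .
\]
If instead $\delta>\ell/2$, then $A\le2\chi\delta$. The two left sides are then at most $8\chi\delta$ and $2\chi\delta/\sqrt J$, respectively.

Put $S=\sigma(\ip{m_J}g-r|m_J|)$. In both cases, \eqref{eq:step} and the chain rule for relative entropy show that, for $C\le J\le k$,
\begin{equation}\label{eq:two}
D(\bV\|\bU)\le C_1(J\delta+\Lambda_k),\qquad E_\bV S\ge\frac\delta2-\frac{C\kappa}J .
\end{equation}
Here $C_1$ is a number of the same kind as $C$, and the first draw contributes at most $\log N$. Choose $J=\lfloor k/(8C_1)\rfloor$.

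\emph{Step 4: $\delta$ is small for most $g$.} Let $Y=kS/2$. Since $k\sigma\le r$ and $|m_J|\le1$,
\[
Y_+\le\tfrac r2(\ip{U_J}g-r)_+ .
\]
The overshoot of a standard normal variable above $r$ is stochastically smaller than an exponential variable of rate $r$. Hence, for each fixed outcome of the urn, $\int_\cE e^{Y_+}d\gamma\le p+2\bar\Phi(r)\le7p$. The law $\bU$ does not depend on $g$. By Fubini's theorem and Markov's inequality,
\[
E_\bU e^{Y_+}\le14/\eps
\]
for all $g\in\cE$ outside a set of $P^*$-measure at most $\eps/2$.

For such a $g$, the entropy inequality and \eqref{eq:two} give
\[
\frac{k\delta}4-C\Lambda_k\le E_\bV Y\le E_\bV Y_+\le D(\bV\|\bU)+\log\frac{14}\eps\le\frac{k\delta}8+C\Lambda_k .
\]
It follows that $k\delta$, $D(\bV\|\bU)$ and $E_\bV|Y|$ are all at most $C\Lambda_k$.

If $\delta>\ell/2$, then $r\le2\chi\delta/\sigma\le C\Lambda_k/(k\sigma)$, and \eqref{eq:trivial} already covers $g$. Otherwise $|m|\ge1/(2\chi)$. By the inequalities of Markov and Chebyshev, with $\bV$-probability at least $1/2$ we have both $S\ge-C\Lambda_k/k$ and $|m_J|\ge1/(4\chi)$. So the event
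\[
B=\{\ip{U_J}g\ge r-C\Lambda_k/(k\sigma)\}
\]
has $\bV(B)\ge1/2$. The bound $D(\bV\|\bU)\ge\bV(B)\log(1/\bU(B))-\log2$ now gives $\bU(B)\ge e^{-C\Lambda_k}$.

Add to the list the outputs of $\lceil e^{C\Lambda_k}\log(2/\eps)\rceil$ independent runs. They all miss $B$ with probability at most $\eps/2$. Each run costs $O(kN^2)$ operations, and the proposition follows.
\end{proof}

\subsection{Part 2: The change of measure near one direction}

Put $\tau=(\chi L)^{-c_1}$ and $k=(\chi L)^{c_2}$, where $c_1,c_2\ge1$ are absolute constants. We write $O_*(\cdot)$ for a bound whose implied constant is at most an absolute power of $\chi L$, that power being independent of $c_1$ and $c_2$. Choose $c_1$ so large that each of the finitely many $O_*(\tau)$ terms below is smaller than $(32\chi)^{-2}$. With $\Gamma=C\Lambda_k$ as in Proposition \ref{prop:urn}, then choose $c_2$ so large that
\[
\eta:=\sqrt{\Gamma/k}\le\tau^4 .
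\]
Note that $\Gamma\le C\Lambda$.

Suppose first that $n\le k$. Apply Proposition \ref{prop:urn} with $\max(1,n)$ in place of $k$, and let
\[
\cC_u=\{\ip ug\ge r-C\Lambda/r\},\qquad Q_u=N(ru,I).
\]
On $\cC_u$ we have $d\gamma/dQ_u\le e^{-r^2/2+C\Lambda}\le e^{C\Lambda}p$, which proves \eqref{eq:Q}.

From now on $n>k$, and $\cU$ is the list given by Proposition \ref{prop:urn} for this $k$.

\medskip\noindent\emph{Step 1: local coordinates.} Fix $u\in\cU$ and write
\[
g=(r+t/\sigma)u+\sqrt n\,z,\qquad t\in\R,\quad z\perp u .
\]
Put $\pi_i=\pi_i(u)$, $a_i=\sigma_i\ip{u_i}u/\sigma\in[-1,1]$ and $x_i=\sqrt n\,\sigma_i(u_i-\ip{u_i}uu)$. Then
\begin{equation}\label{eq:local}
e^{F(g)-\ell}=G(t,z):=\sum_i\pi_ie^{a_it+\ip{x_i}z},\qquad |g|^2=r^2+n\Bigl(2t+\frac{t^2}A+|z|^2\Bigr).
\end{equation}
Since $|x_i|^2\le\chi\ell|u_i-u|^2$, \eqref{eq:subg} shows that for $a\ge0$ the indices with $|x_i|^2>32\chi(3\kappa+a)$ have $\pi$-mass at most $e^{-a}$. With $H=\sum_i\pi_ix_ix_i^\top$, we obtain
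\begin{equation}\label{eq:mom}
\tr H\le C\kappa,\qquad \sum_i\pi_i(1+|x_i|)^3e^{2\tau(1+|x_i|)}=O_*(1).
\end{equation}
In particular, the derivatives of $G$ of order at most three are $O_*(1)$ on the complex ball $|(t,z)|\le2\tau$. For complex arguments, $\ip\cdot\cdot$ is extended bilinearly.

By separating the large eigenvalues of $H$, we find an orthogonal decomposition $u^\perp=W\oplus W'$ with
\begin{equation}\label{eq:split}
q:=\dim W\le C\kappa,\qquad \ip\zeta{H\zeta}\le(32\chi)^{-2}|\zeta|^2\quad(\zeta\in W').
\end{equation}
Only \eqref{eq:split} is used, so approximate eigenvectors suffice. Let $\Pi$ be the projection onto $W'$, write $z=y+\zeta$ with $y\in W$ and $\zeta\in W'$, and identify $W$ with $\R^q$ by an orthonormal basis. Define
\[
\cC_u=\bigl\{|t|\le3\eta^2,\quad \|y\|_\infty\le4\eta,\quad |\ip{x_i}z|\le4\eta|x_i|\text{ for all }i\bigr\}.
\]

Under $\gamma$, the variables $t$ and $z$ are independent. The hazard rate bounds and \eqref{eq:r} give
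\[
\gamma(t\ge-\eta^2)\le3p\,e^{2n\eta^2},\qquad \gamma(t>3\eta^2)\le3p\,e^{-3n\eta^2}.
\]
Each of the at most $2N$ constraints on $z$ fails with probability at most $2e^{-8n\eta^2}$. As $n\eta^2\ge\Gamma\ge2L$,
\[
\sum_{u\in\cU}\gamma(\{t\ge-\eta^2\}\setminus\cC_u)\le15Ne^{-2\Gamma}p\le\eps p .
\]
The sets $\{t\ge-\eta^2\}$ are the half-spaces of Proposition \ref{prop:urn}. This proves the first half of \eqref{eq:Q}. For the second half we may assume that $\cE\cap\cC_u\ne\emptyset$.

\medskip\noindent\emph{Step 2: $ru$ is almost a critical point.} Let $\bar a=\sum_i\pi_ia_i\le1$ and $\bar x=\sum_i\pi_ix_i$. A point of $\cE\cap\cC_u$ gives $1<\sum_i\pi_ie^{4\eta(1+|x_i|)}$. Hence $0\le1-G(0,0)=O_*(\tau^4)$.

If $|z|=\tau^2$ and $t=-\tau^4$, then $|g|\le r$ by \eqref{eq:local}, so
\[
1\ge G(t,z)\ge G(0,0)-\tau^4+\ip{\bar x}z .
\]
Next, $\sum_i\pi_ie^{-Aa_i}=e^{-\ell}$, and Jensen's inequality gives $A\bar a\ge G(0,0)\,(\ell+\log G(0,0))$. These two observations show that
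\begin{equation}\label{eq:crit}
|\bar x|=O_*(\tau^2),\qquad \bar a\ge1/(2\chi).
\end{equation}

\medskip\noindent\emph{Step 3: a critical point in each slice.} For complex $y$ with $|y|<\tau^2$, consider on the complex ball $|(t,\zeta)|\le\tau$ the map
\[
\Psi_y(t,\zeta)=\Bigl(t-\frac{G-1}{\bar a},\ \Bigl(1+\frac tA\Bigr)\frac{\Pi\nabla_zG}{\partial_tG}\Bigr),
\]
where $G$ and its derivatives are evaluated at $(t,y+\zeta)$. Here $\partial_tG=\bar a+O_*(\tau)$. So the first and second derivatives of $\Psi$ in all its variables are $O_*(1)$, and $\Psi_y(0,0)=O_*(\tau^2)$.

By \eqref{eq:crit}, the derivative of $\Psi_y$ in $(t,\zeta)$ differs by $O_*(\tau)$ from the linear map
\[
(t',\zeta')\longmapsto\Bigl(0,\ \bar a^{-1}\sum_i\pi_i\,(a_it'+\ip{x_i}{\zeta'})\,\Pi x_i\Bigr).
\]
This map has norm at most $1/8$, by \eqref{eq:split} and the Cauchy--Schwarz inequality. Thus $\Psi_y$ maps the ball into itself and contracts distances by a factor $1/2$. Its fixed point $(t_y,\zeta_y)$ is holomorphic in $y$ and real for real $y$. Iteration computes it with geometrically decreasing error.

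Define
\[
h_y=(r+t_y/\sigma)u+\sqrt n\,\zeta_y,\qquad
\psi(y)=t_y+\frac{t_y^2}{2A}+\frac{\ip yy+\ip{\zeta_y}{\zeta_y}}2 .
\]
Then $\psi$ is holomorphic, $|\psi|\le1$ and $|h_y|\le3r$. For real $y$ write
\[
g=\sqrt n\,y+h_y+\xi,\qquad \xi=(t'/\sigma)u+\sqrt n\,\zeta'\in W^\perp .
\]
Let $\phi$ be the standard Gaussian density on $W^\perp$. In the coordinates $(y,\xi)$, the density of $\gamma$ is
\begin{equation}\label{eq:dens}
\Omega(y)\,e^{-\ip{h_y}\xi}\phi(\xi),\qquad \Omega(y)=\Bigl(\frac n{2\pi}\Bigr)^{q/2}e^{-r^2/2-n\psi(y)} .
\end{equation}
Put
\[
\Delta=\ip{h_y}\xi/n=(1+t_y/A)t'+\ip{\zeta_y}{\zeta'} .
\]
The fixed point equations say that $G=1$ at $(t_y,y+\zeta_y)$, and that the derivative of $G$ there in the direction $(t',\zeta')$ equals $\beta\Delta$, where $\beta=\partial_tG/(1+t_y/A)\ge1/(8\chi)$.

By convexity, $\Delta>0$ implies $g\in\cE$. Given $y$, the event $\Delta>0$ has probability $\bar\Phi(|h_y|)$. Hence
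\begin{equation}\label{eq:lowerp}
\int_{|y|<\tau^2}\Omega(y)\,dy\le\sqrt{2\pi}\,(3r+1)\,p .
\end{equation}

\medskip\noindent\emph{Step 4: the remaining curvature is small.} Let $g\in\cE\cap\cC_u$. On the segment from $(t_y,y+\zeta_y)$ to $(t,z)$, the $i$th exponent in $G$ is at most $2\tau(1+|x_i|)$, because this holds at both ends. Taylor's formula gives
\begin{equation}\label{eq:taylor}
0<\beta\Delta+2t'^2+\ip{\zeta'}{\tilde H\zeta'},\qquad
\tilde H=\sum_i\pi_ie^{2\tau(1+|x_i|)}(\Pi x_i)(\Pi x_i)^\top .
\end{equation}
By \eqref{eq:mom} and \eqref{eq:split}, $\tr\tilde H\le C\kappa$ and $\|\tilde H\|\le2(32\chi)^{-2}$.

We have $|t'|\le2\tau$ and $|t'|\le2|\Delta|+2|\ip{\zeta_y}{\zeta'}|$. These imply $t'^2\le8\tau|\Delta|+4\ip{\zeta_y}{\zeta'}^2$. Insert this into \eqref{eq:taylor} and use $\beta-16\tau\ge1/(16\chi)$. For $\Delta<0$ we get
\begin{equation}\label{eq:quad}
-\ip{h_y}\xi\le\ip\xi{B_y\xi},\qquad B_y=16\chi(\tilde H+8\zeta_y\zeta_y^\top),
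\end{equation}
and for $\Delta\ge0$ this inequality is trivial. The matrix $B_y$ is positive semidefinite, with $\|B_y\|\le1/8$ and $\tr B_y\le C\kappa$.

\medskip\noindent\emph{Step 5: the measure $Q_u$.} Apply Lemma \ref{lem:low} to $\varphi(y)=n\psi(\tau^3y)$, which is allowed because $8\sqrt q\,\tau<1$. Since $q\le C\kappa$ and $n\le(\chi s)^2$, we obtain at cost $e^{C\Lambda}$ a density $\nu$ on $\{\|y\|_\infty\le2\tau^3\}$. By \eqref{eq:lowerp}, it satisfies
\begin{equation}\label{eq:nu}
\Omega(y)\le e^{C\Lambda}p\,\nu(y)\qquad\text{for }\|y\|_\infty\le\tau^3 .
\end{equation}
This range contains the values of $y$ on $\cC_u$.

A fixed number $O(\log(\chi s))$ of iterations of $\Psi_y$ gives a vector $h_y+d_y\in W^\perp$ with $|d_y|\le1$. Let $Q_u$ be the law of $\sqrt n\,y+h_y+d_y+\xi_0$, where $y\sim\nu$ and $\xi_0\sim\phi$ are independent. Its density in the coordinates $(y,\xi)$ is $\nu(y)\phi(\xi-d_y)$. By \eqref{eq:dens} and \eqref{eq:quad},
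\[
\int_{\cE\cap\cC_u}\frac{d\gamma}{dQ_u}\,d\gamma
\le\int_{\|y\|_\infty\le\tau^3}\frac{\Omega(y)^2}{\nu(y)}\int e^{2\ip\xi{B_y\xi}-\ip{d_y}\xi+1/2}\phi(\xi)\,d\xi\,dy .
\]
The inner integral is at most $e^{3/2}\det(I-4B_y)^{-1/2}\le e^{3/2+4\tr B_y}\le e^{C\kappa}$. Together with \eqref{eq:nu}, this proves the second half of \eqref{eq:Q} and completes the proof of Proposition \ref{prop:Q}.

\subsection{Part 3: The estimator and the sampler}

Carry out the construction for every $r\ge1$ in the grid \eqref{eq:grid}. For a wrong $r$, or for a set $\cC_u$ that misses $\cE$, a subroutine may be undefined or exceed its operation budget. It then returns a fixed default: $W=\{0\}$, the zero shift, or equal weights in Lemma \ref{lem:low}. Once the lists are drawn, these subroutines are deterministic. So every component is a probability measure that we can sample and whose density we can evaluate.

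Let $Q$ be the equal mixture of $\gamma$ and all these components. There are at most $e^{C\Lambda}$ of them. Let $\mathcal G=\cE\cap\bigcup_u\cC_u$, with the union taken over the list for the correct $r$. By \eqref{eq:Q},
\begin{equation}\label{eq:final}
E\,P^*(\mathcal G^c)\le2\eps,\qquad \int_{\mathcal G}\frac{d\gamma}{dQ}\,d\gamma\le e^{C\Lambda}p^2 .
\end{equation}
If the correct $r$ is less than one, then $p\ge\bar\Phi(1)/3$. In that case the component $\gamma$ gives \eqref{eq:final} with $\mathcal G=\cE$.

Draw $g_1,\dots,g_M$ independently from $Q$, where $M=\lceil e^{C\Lambda}\eps^{-2}\rceil$, and put
\[
Z_j=\mathbf 1_\cE(g_j)\frac{d\gamma}{dQ}(g_j),\qquad Z=\frac1M\sum_jZ_j .
\]
Then $EZ=p$. Given the lists, the contribution of $\mathcal G$ to $Z$ has standard deviation at most $\eps p$, and the remaining contribution has mean $pP^*(\mathcal G^c)$. Hence $E|Z/p-1|\le5\eps$.

Select $\hat g=g_j$ with probability proportional to $Z_j$, and put $\hat g=0$ if $Z=0$. For a Borel set $B$, let $Z_B=M^{-1}\sum_jZ_j\mathbf 1_B(g_j)$. Then $EZ_B/p=P^*(B)$. Given the samples, the probability that $\hat g\in B$ differs from $Z_B/p$ by at most $|Z/p-1|$. So the law of $\hat g$ is within $5\eps$ of $P^*$. Set $\hat X_i=\sigma_i\ip{u_i}{\hat g}$ and replace $\eps$ by $\eps/5$. This proves Theorem \ref{thm:sum}. \qed

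\begin{remark}[Finite precision]\label{rem:bits}
Apart from exact unbiasedness, the conclusions hold when all numbers are kept to polynomially many digits in the operation count and the input length. The requirements on $W$, $d_y$ and $\nu$ already allow approximate computation. In the urn, round the transition probabilities upward before normalizing, which increases \eqref{eq:step} by a negligible amount. The direction $U_j$ may be arbitrary when $|m_j|<1/(4\chi)$ and $j<J$, since in the case $|m|\ge1/(2\chi)$ we still have $|U_j-u^*|\le4|m_j-m|/|m|$. Outputs with such a small $|m_J|$ were not used.

It remains to consider the test $g\in\cE$, which can be misjudged only when $|F(g)-\ell|<a$ for an exponentially small $a$. By convexity, $\{F\le\ell+a\}\subset\theta\{F\le\ell-a\}$ with $\theta=(\ell+a)/(\ell-a)$. So this strip has $\gamma$-measure at most $\theta^N-1$, whereas $p\ge e^{-(\chi s)^2}$. Thus the upper bounds also hold in the model of Theorem \ref{thm:lower}.
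\end{remark}

\section{Proof of Theorem \ref{thm:field}}\label{sec:p2}

Here $C'$ denotes constants that depend only on $d$, $\alpha$ and $K$. Cut $T$ by lattice cubes of side $1/M$, where $M\ge C'$. Let $T_1,\dots,T_N$ be the pieces of positive measure, and choose $t_i\in T_i$. Put
\[
X_i=f(t_i),\qquad \mathcal W=\sum_i\mes(T_i)e^{\mu(t_i)},\qquad w_i=\mes(T_i)e^{\mu(t_i)}/\mathcal W .
\]
Then $N\le M^d$ and $|\log\mathcal W|\le C'$. We shall apply Theorem \ref{thm:sum} at the level $b/\mathcal W$.

Choose $t_0$ with $\|f(t_0)\|_2=\sigma_T$. On a ball of radius $1/C'$ around $t_0$, we have $\|f(t)-f(t_0)\|_2\le\sigma_T/5$. Every average of $f$ over points of this ball therefore has standard deviation at least $4\sigma_T/5$. By (C1) and Jensen's inequality, each of $\log\cI(T)$ and $\log\cI_N$ is at least such an average minus $C'$. For large $b$ this gives
\begin{equation}\label{eq:lowv}
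v(b)\ge\bar\Phi(C'\log b),\qquad \sigma\ge\tfrac45\sigma_T,\qquad \sigma R\le\tfrac54(\ell+C')\le2\ell .
\end{equation}
So \eqref{eq:par} holds with $\chi=2$. We may take $\kappa=\log_2N$ in case (a), and the $\kappa$ of (C3) in case (b).

We next bound the sensitivity of $v$ to the level. By Ehrhard's inequality \cite{Ehr}, if $\mathcal F$ is a continuous convex functional of a Gaussian element, then $a\mapsto\Phi^{-1}(P(\mathcal F\le a))$ is concave. Let $\Upsilon$ be this function for $\mathcal F=\log\cI(T)$. Dudley's entropy bound \cite[Theorem 1.3.3]{AT} gives $E\sup_T|f|\le C'$, so $\Upsilon(C')\ge0$. By \eqref{eq:lowv}, $\Upsilon(a)\le C'a$ for large $a$. Concavity then bounds the slope of $\Upsilon$ by $C'$ for large $a$. With the hazard rate bound, we get
\begin{equation}\label{eq:sens}
|\log v(be^{\pm\eta})-\log v(b)|\le C'\eta\log b\qquad(0\le\eta\le1).
\end{equation}

Finally, $|\log\cI(T)-\log(\mathcal W\cI_N)|$ is at most
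\[
\omega=\max_i\sup_{t\in T_i}|f(t)+\mu(t)-f(t_i)-\mu(t_i)| .
\]
Dudley's bound gives $E\omega\le C'M^{-\alpha}\sqrt{\log M}$, and the increments involved have variance at most $C'M^{-2\alpha}$. By the Borell--TIS inequality \cite[Theorem 2.1.1]{AT},
\[
P\bigl(\omega>C'M^{-\alpha}(\sqrt{\log M}+a)\bigr)\le e^{-a^2}\qquad(a\ge1).
\]
Take $a=C'x$ and then $M=\lceil(C'x)^{3/\alpha}\rceil$, with sufficiently large constants. By \eqref{eq:lowv} and \eqref{eq:sens}, the symmetric difference of $\{\cI(T)>b\}$ and $\{\mathcal W\cI_N>b\}$ has probability at most $\eps v(b)/4$.

The probabilities of these two events therefore agree to relative error $\eps/4$. The two conditional laws of $f$ are within $\eps/4$ in total variation. The second event depends only on $X$, so conditioning on it leaves the law of $f$ given $X$ unchanged. Theorem \ref{thm:sum} with accuracy $\eps/2$ now proves both assertions, since $s\le C'x^{3d/\alpha}$. \qed

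\section{Proof of Theorem \ref{thm:lower}}\label{sec:p3}

We construct a process whose most likely ways of reaching the level $b$ almost fill a torus of dimension $q$. A small mean function then writes a 3-SAT instance on this torus. Asymptotic notation refers to $m\to\infty$.

\medskip\noindent\emph{Step 1: a trigonometric polynomial.} Take a formula with $m$ variables and at most $8m^3$ clauses. Split the variables into $q$ blocks of size $\lfloor\frac12\log_2m\rfloor$, padding the last block. Each block has $M\le\sqrt m$ assignments, labeled $0,\dots,M-1$. Note that $q\log q=O(m)$ and $M\log M=o(q)$.

The Fej\'er kernels
\[
K_a(\theta)=M^{-2}\Bigl|\sum_{j=0}^{M-1}e^{ij(\theta-2\pi a/M)}\Bigr|^2,\qquad 0\le a<M,
\]
are nonnegative, sum to one, and satisfy $K_a(2\pi a/M)=1$. For $\theta\in\R^q$, give block $j$ the assignment $a$ with probability $K_a(\theta_j)$, independently over $j$. Let $U(\theta)$ be the expected number of violated clauses. Then
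\begin{equation}\label{eq:gap}
\min U=0\ \text{ if the formula is satisfiable},\qquad \min U\ge1\ \text{ otherwise}.
\end{equation}
The Fourier coefficients satisfy $\sum_k|\hat U(k)|\le8m^3M^3$. They vanish unless $k$ has at most three nonzero entries, each smaller than $M$ in absolute value.

Let $I_j(a)=\frac1{2\pi}\int_0^{2\pi}e^{a\cos\theta}\cos(j\theta)\,d\theta$ be the modified Bessel function. Define a real trigonometric polynomial $S$ by
\[
\hat S(0)=0,\qquad \hat S(k)=\hat U(k)\prod_{j=1}^q\frac{I_0(1)}{I_{k_j}(1)}\quad(k\ne0).
\]
We use the submultiplicative norm $\|S\|=\sum_k|\hat S(k)|e^{|k|_1}$. Since $I_j(1)\ge2^{-|j|}/|j|!$, we have $\|S\|\le e^{o(q)}$.

Put $\mathbf c(\theta)=(\cos\theta_j,\sin\theta_j)_{j\le q}\in\R^{2q}$. For $z\in(\R^2)^q$ with polar coordinates $(a_j,\theta_j)$, let $S_z$ be the mean of $S$ under the density on the torus proportional to $e^{\ip z{\mathbf c(\cdot)}}$. By construction, $S_z=U(\theta)-\hat U(0)$ when all $a_j=1$. The derivative of $S_z$ in $a_j$ is a covariance bounded by $\|S\|$. Hence
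\begin{equation}\label{eq:Sz}
|S_z-U(\theta)+\hat U(0)|\le\|S\|\sum_j|a_j-1| .
\end{equation}

\medskip\noindent\emph{Step 2: the process.} The number of $k\in\mathbb Z^q$ with $|k|_1\le20q$ is at most $2^q\binom{21q}q\le(42e)^q<2^{7q}$. Choosing one coordinate at a time, we find in time $2^{O(q)}$ integers $\omega_1,\dots,\omega_q\in[1,2^{7q}]$ with $\ip k\omega\ne0$ whenever $0<|k|_1\le20q$.

Let $N=2^{8q}$. Let $\lambda$ be the uniform measure on $\{1/N,\dots,1\}$ for part (a), and Lebesgue measure on $[0,1]$ for part (b). In both cases, for large $q$,
\begin{equation}\label{eq:equi}
\int e^{2\pi i\ip k\omega t}\lambda(dt)=0\qquad(0<|k|_1\le20q).
\end{equation}
Set
\[
\eta=2^{-14q},\qquad \ell=\log b=\eta^{-2},\qquad \beta=I_0(1)/I_1(1)<2.3,\qquad \vartheta=\sqrt{1-\beta q/\ell}.
\]
For a standard Gaussian vector $g=(g_0,g')\in\R\times\R^{2q}$, define
\[
f(t)=\vartheta g_0+\sqrt{\beta/\ell}\,\ip{g'}{\mathbf c(2\pi\omega t)},\qquad e^{\mu(t)}=1-\eta S(2\pi\omega t).
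\]
The process $f$ is stationary with unit variance. The quantities $\|f'(t)\|_2$, $\sup|\mu|$ and $\sup|\mu'|$ tend to zero, and $\int e^\mu d\lambda=1$ by \eqref{eq:equi}. So the instances have the form required in (a) and (b). Let $v=P(\int e^{f+\mu}d\lambda>b)$.

\medskip\noindent\emph{Step 3: a variational problem.} Define
\[
\mathcal L(z)=\log\int e^{\ip z{\mathbf c(2\pi\omega t)}+\mu(t)}\lambda(dt),\qquad
\mathcal M=\max_z\Bigl(\mathcal L(z)-\frac{|z|^2}{2\beta}\Bigr).
\]
A maximizer satisfies $z=\beta\nabla\mathcal L(z)$, so all its radii $a_j$ are at most $\beta$. For such $z$, the function $e^{\ip z{\mathbf c}}(1-\eta S)$ has norm at most $2e^{e\beta q}$. By \eqref{eq:equi}, its average along the curve $t\mapsto2\pi\omega t$ differs from its average over the torus by at most $2e^{(e\beta-20)q}=o(\eta)$. The latter average is $(1-\eta S_z)\prod_jI_0(a_j)$. Therefore, uniformly in such $z$,
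\[
\mathcal L(z)-\frac{|z|^2}{2\beta}=\sum_j\varphi(a_j)-\eta S_z+o(\eta),\qquad \varphi(a)=\log I_0(a)-\frac{a^2}{2\beta}.
\]
The choice of $\beta$ makes $\varphi'(1)=0$. The product formula $I_0(a)=\prod_k(1+a^2/j_k^2)$, where the $j_k$ are the positive zeros of the Bessel function $J_0$, shows that $\varphi$ has a strictly negative second derivative as a function of $a^2$. Hence $\varphi(a)\le\varphi(1)-c(a-1)^2$ on $[0,\beta]$ for some $c>0$. By \eqref{eq:Sz}, moving the radii away from one gains at most $O(q\eta^2\|S\|^2)=o(\eta)$. Thus
\begin{equation}\label{eq:M}
\mathcal M=q\varphi(1)+\eta\bigl(\hat U(0)-\min U\bigr)+o(\eta).
\end{equation}

\medskip\noindent\emph{Step 4: the tail probability.} With $z=\sqrt{\beta/\ell}\,g'$,
\[
\log\int e^{f+\mu}d\lambda=\vartheta g_0+\mathcal L(z)
=\frac{\ell\vartheta^2}2+\frac{|g|^2-(g_0-\ell\vartheta)^2}{2\ell}+\mathcal L(z)-\frac{|z|^2}{2\beta}.
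\]
So the rare event implies $|g|^2\ge R_0^2:=\ell^2+\beta q\ell-2\ell\mathcal M$. Conversely, take a maximizer $z$ and choose $g_0$ to make the left side equal to $\ell$. Then $g_0-\ell\vartheta=(\beta q-\mathcal L(z))/\vartheta=O(q)$. The distance $R$ from the origin to the event therefore satisfies $R^2=R_0^2+O(q^2)$.

Since $\bar\Phi(R)\le v\le P(|g|\ge R)$ and $g$ has dimension $2q+1$, we have $\log v=-R^2/2+O(q\log\ell)$. With \eqref{eq:M} and $\ell\eta=\sqrt\ell$, this gives
\[
\log v=\Bigl[-\frac{\ell^2+\beta q\ell}2+q\ell\varphi(1)+\sqrt\ell\,\hat U(0)\Bigr]-\sqrt\ell\,\min U+o(\sqrt\ell).
\]
The bracket and the instance are computable in time $2^{O(q)}$ times a polynomial in the number of digits requested. By \eqref{eq:gap}, an approximation of $v$ within a factor $\exp(\sqrt\ell/4)$ decides satisfiability.

Both $N$ and $\log b$ are $2^{\Theta(q)}$. Either algorithm in the theorem would thus decide 3-SAT in time $2^{o(q\log q)}=2^{o(m)}$, contrary to rETH. \qed

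\appendix
\section*{Appendix: The lemmas}

\begin{lemma}\label{lem:subg}
Under \eqref{eq:par} and \eqref{eq:r}, every unit vector $u$ satisfies
\[
\sum_i\pi_i(u)e^{\ell|u_i-u|^2/32}\le e^{3\kappa}.
\]
\end{lemma}

\begin{proof}
The indices with $\sigma_ir\le\ell/2$ contribute at most $e^{-\ell/2+\ell/8}\le1$. Those with $|u_i-u|<\ell^{-1/2}$ contribute at most $e^{1/32}$. All remaining indices have $\sigma_i\ge\sigma/(2\chi)$.

For $j\ge0$ and $a=2^j\ell^{-1/2}$, the remaining vectors with $a\le|u_i-u|<2a$ split into at most $8^\kappa$ classes of diameter at most $a/2$. Let $u'$ be a member of a class. For every index $i$ in that class,
\[
\log\frac{\pi_i(u')}{\pi_i(u)}=\frac{\sigma_ir}2\bigl(|u_i-u|^2-|u_i-u'|^2\bigr)\ge\frac3{16}4^j .
\]
Since $\sum_i\pi_i(u')\le1$, the class contributes at most $e^{-3\cdot4^j/16}e^{4^j/8}=e^{-4^j/16}$. The total is at most $2.04+2.11\cdot8^\kappa\le e^{3\kappa}$.
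\end{proof}

The next lemma samples from $e^{-\varphi}$ with no assumption on the minimizers of $\varphi$. A grid fine enough to resolve this density could have $n^{\Theta(q)}$ points, and the lemma avoids that cost.

\begin{lemma}\label{lem:low}
Let $n\ge1$. Suppose that $\varphi$ is holomorphic near $\{y\in\mathbb C^q:\|y\|_\infty\le8\}$, real at real points, and bounded there by $n$ in modulus. Put $D=q+\lceil\log_2n\rceil+2$. There is a probability density $\nu$ on $[-2,2]^q$ such that
\[
\nu(y)\ge e^{-O(q+1)}\,\frac{e^{-\varphi(y)}}{\int_{[-2,2]^q}e^{-\varphi}}\qquad(y\in[-1,1]^q).
\]
It can be sampled and evaluated with $(2nD^q)^{O(1)}$ operations and as many evaluations of $\varphi$, each to at most as many digits. The implied constants are absolute.
\end{lemma}

\begin{proof}
We may assume $q\ge1$. Put $M=2^D$, so that $4n2^q\le M\le8n2^q$.

\emph{Polynomial approximation.} The Taylor coefficients of $\varphi$ satisfy $|c_a|\le n8^{-|a|}$, where $|a|$ is the total degree. Hence
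\[
\sum_{|a|>D}|c_a|2^{|a|}\le n2^{q-D}\le\tfrac14 .
\]
A discrete Fourier transform on the grid of $(D+1)$th roots of unity computes the $c_a$ with $|a|\le D$, up to aliasing by coefficients of degree greater than $D$. The same sum bounds the effect of aliasing on $[-2,2]^q$. Allowing for rounding, we obtain a real polynomial $P$ of degree at most $D$ with $|P-\varphi|\le1$ on $[-2,2]^q$. The absolute values of its coefficients sum to at most $M$.

\emph{Reduction to marginals.} Let $V(y)=\sum_iy_i^{4D}$, and for $0\le j\le q$ put
\[
\Theta_j(y_1,\dots,y_j)=\int_{[-2,2]^{q-j}}e^{-P-V}\,dy_{j+1}\cdots dy_q .
\]
We show below how to compute $\Theta_j$ on $[-2,2]^j$ deterministically within a factor of four.

On $[-2,2]^q$, the partial derivatives of $P+V$ are bounded by $3DM^4$. Divide $[-2,2]$ into $12qDM^4$ equal intervals. For $j=1,\dots,q$ in turn, choose an interval for $y_j$ with probability proportional to the computed value of $\Theta_j$ at its midpoint and the previously chosen midpoints. Then choose a uniform point in the resulting cube. Let $\nu$ be the density of this point.

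The $j$th normalizing sum, multiplied by the interval length, is within an absolute factor of $\Theta_{j-1}$. The product of the probabilities therefore telescopes, and $\nu\ge e^{-O(q)}e^{-P-V}/\Theta_0$. This gives the stated bound, because $V\ge0$ everywhere and $V\le q$ on $[-1,1]^q$.

\emph{Reduction to moments.} Fix $y_1,\dots,y_j\in[-2,2]$, with $q'=q-j\ge1$. Let $P_1$ be $P$ as a polynomial in the remaining variables, now denoted by $y$, and let $V_1$ be the part of $V$ in those variables. We must approximate $\int_{[-2,2]^{q'}}e^{-P_1-V_1}$. This integral is at least $e^{-M^2-q}$.

If $Y=\|y\|_\infty\ge2$, then $V_1/2-|P_1|\ge Y^{4D}/2-MY^D\ge M^4/2-M^2$. Also $\int e^{-V_1/2}\le4^q$. So extending the integral to $\R^{q'}$ changes it by a factor of at most two.

For a polynomial $h$, put
\[
J_k(h)=\int_{\R^{q'}}h\,P_1^k\,e^{-V_1}\,dy .
\]
The extended integral equals $\sum_k(-1)^kJ_k(1)/k!$. Since
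\[
2|P_1|\le2M^2(1+\sqrt{V_1})\le4M^4+V_1/2,
\]
the terms with $k>k_0$ total at most $2^{-k_0}e^{4M^4}4^q$ in absolute value. It is thus enough to compute $J_k(1)$ for $k\le10M^4$.

\emph{The recursion.} We tabulate $J_k(y^a)$ for $|a|\le4D(q'+1)$, in order of increasing $k$ and then of increasing $|a|$. For $k=0$ the entries are products of one-dimensional gamma integrals. For $k\ge1$ and $|a|\le4Dq'$, use
\[
J_k(y^a)=J_{k-1}(y^aP_1).
\]
If $|a|>4Dq'$, some exponent $a_i$ exceeds $4D$. Write $y^a=y_i^{4D-1}y^{a'}$ and integrate by parts:
\[
4D\,J_k(y^a)=J_k(\partial_iy^{a'})+k\,J_{k-1}(y^{a'}\partial_iP_1).
\]
Both polynomials on the right have degree less than $|a|$. So each entry is a linear combination of earlier entries of the same table, although $P_1^k$ itself has very large degree.

The table has $\mathcal T\le(10M^4+1)(4D(q+1)+1)^q=(2nD^q)^{O(1)}$ entries. In each linear combination, the absolute values of the coefficients sum to at most $M^{O(1)}$. Errors in the starting values are thus amplified by at most $M^{O(\mathcal T)}$, and it suffices to compute these values to $(2nD^q)^{O(1)}$ digits.
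\end{proof}

\end{document}
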